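# Localized inversion and exact minimax rates for recovering edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax risk, up to constants, for recovering a piecewise smooth image from indirect noisy data. The result holds in every dimension $d\ge2$, for every degree of ill-posedness $\nu>0$ and for every $\mathbb L_p$ loss with $2\le p<\infty$. In the tomography problem of Candès and Donoho, the mean squared error is of exact order $\varepsilon^{4/5}(\log(1/\varepsilon))^{-2/5}$, which closes the gap between the known bounds. When $\nu>1/2$, as for the three-dimensional Radon transform, the rate improves on that of curvelet shrinkage by a power of $\varepsilon$. The estimator thresholds needlet coefficients and then fits the edge with test functions localized along it.

## 1. Introduction

The minimax theory of images with edges was developed by Korostelev and Tsybakov [13]. Candès and Donoho [2] raised the corresponding problem for tomography: an image is $C^2$ away from a $C^2$ curve, and its Radon transform is observed in white noise of level $\varepsilon$. They proved a lower bound for the minimax mean squared error $\mathcal R_\varepsilon$ and showed that curvelet shrinkage attains its exponent. With the shearlet bound of Colonna et al. [5], the best results known to us are

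$$c\,\varepsilon^{4/5}(\log(1/\varepsilon))^{-2/5}\le \mathcal R_\varepsilon\le C\,\varepsilon^{4/5}\log(1/\varepsilon).\tag{1}$$

Guo and Labate [9] obtained the upper bound $\varepsilon^{2/3}\log(1/\varepsilon)$ for the three-dimensional X-ray transform. For planar deconvolution of degree $\nu$, the method of [2] leads to the exponent $4/(3+4\nu)$.

Two questions remain. The first is the exact order of $\mathcal R_\varepsilon$. The second is the optimal exponent for operators that smooth more than the planar Radon transform. We answer both. The lower bound in (1) is sharp, and for $\nu>1/2$ the planar exponent is $2/(2+\nu)$.

Our starting point is the treatment of spherical deconvolution by Kerkyacharian, Pham Ngoc and Picard [11], which follows [10] and is related to the wavelet–vaguelette method [6]. They replace the singular functions of the operator by the needlets of Narcowich, Petrushev and Ward [14]. Each needlet occupies one frequency band, so the cost of inversion is known. It also occupies a small region of space, so after thresholding this cost is paid only where the object is irregular.

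For an image with an edge, only about $w^{1-d}$ of the $w^{-d}$ cells of size $w$ are irregular. We apply the principle of [11] twice. Needlet thresholding recovers the image down to a scale $w$. Then a bounded number of localized measurements in each irregular cell determines the edge to a precision much finer than $w$. The new ingredient is the stability inequality behind this second step (Proposition 2). It needs no lower bound on the height of the jump. For $\nu=1/2$, averaging over many frequency bands gains the logarithm in (1).

Several other ideas have antecedents. A change of regime at $\nu=1/2$ is known for a single change-point on the line (Neumann [16], Goldenshluger et al. [7]). Convex edges in tomography were studied by Goldenshluger and Spokoiny [8]. The recovery of a discontinuity from a few moments or averages appears in Batenkov and Yomdin [1] and Cohen et al. [4]. Fitting an image to thresholded coefficients was proposed by Candès and Guo [3], and our fit is a minimum distance rule in the spirit of Yatracos [19].

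The model is as follows. Let $\mathbb T=\mathbb R^d/\mathbb Z^d$ with $d\ge2$, and let $\Omega\subset\mathbb T$ be the ball of center $0$ and radius $1/4$. Functions on $\Omega$ are extended by zero, and

$$\|v\|_{(\sigma)}^2=\sum_{k\in\mathbb Z^d}(1+|k|^2)^\sigma|\hat v(k)|^2$$

defines the norm of $H^\sigma$. We observe

$$Y=Kf+\varepsilon\xi,$$

where $\xi$ is Gaussian white noise on a Hilbert space $\mathbb H$. The linear operator $K:\mathbb L_2(\Omega)\to\mathbb H$ is known and satisfies, for some $\nu>0$ and $A\ge1$,

$$A^{-1}\|v\|_{(-\nu)}\le\|Kv\|_{\mathbb H}\le A\|v\|_{(-\nu)},\qquad v\in \mathbb L_2(\Omega).\tag{2}$$

## 2. Some preliminaries about edges and inversion

### 2.1. Images with edges

For $s>0$, let $C^s$ be the space of functions with bounded derivatives up to order $\lceil s\rceil-1$, those of highest order being Hölder with exponent $s+1-\lceil s\rceil$. Fix $\alpha>1$, $s>0$ and $L\ge1$. Let $\mathcal B$ be the family of sets $B=\{F>0\}\subset\mathbb T$ such that

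$$\|F\|_{C^\alpha}\le L,\qquad |F|+|\nabla F|\ge1/L\quad\text{on }\mathbb T.$$

The edge of $B$ is $\Gamma=\{F=0\}$, and $\Gamma^\delta$ denotes its closed $\delta$-neighborhood. The class of images is

$$\mathcal F=\{f=u+a\mathbf 1_B:\ \|u\|_{C^s}\le L,\ \|a\|_{C^s}\le L,\ B\in\mathcal B,\ f=0\text{ outside }\Omega\}.$$

The usual cartoon images correspond to $s=\alpha=2$. Star-shaped sets in $\Omega$ whose radius function is bounded in $C^\alpha$ and bounded below belong to $\mathcal B$ when $L$ is large.

The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d,p,s,\alpha,\nu,L,A$ and on the threshold constant $\kappa$ introduced below. We always take $\varepsilon$ small enough.

**Lemma 1.** *For $B\in\mathcal B$ and $0<\delta\le r$,*

$$|\Gamma^\delta|\lesssim\delta,\qquad |\Gamma^\delta\cap\{x:|x-x_0|\le r\}|\lesssim r^{d-1}\delta .\tag{3}$$

*For $0<h<1$ there is a set $\mathcal N_h\subset\mathcal B$ with $\log\#\mathcal N_h\lesssim h^{-(d-1)/\alpha}$ such that each $B\in\mathcal B$ has a representative $\tilde B\in\mathcal N_h$ satisfying*

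$$\Gamma\subset\tilde\Gamma^h,\qquad |B\triangle\tilde B|\lesssim h.\tag{4}$$

*Proof.* Cut $\mathbb T$ into closed cubes of a small fixed side. Suppose a cube meets $\Gamma$. Since $\nabla F$ is Hölder, one partial derivative of $F$ has modulus at least $1/(2L\sqrt d)$ on a ball of fixed radius around the cube. By the implicit function theorem, $\Gamma$ contains a graph over the corresponding face, with bounded $C^\alpha$ norm. Inside the cube, $B$ is the part lying on one side of this graph. Hence $\Gamma$ is a union of boundedly many Lipschitz graphs, which gives (3).

For each cube, record whether it is empty, full or met by $\Gamma$. In the last case, also record the direction, the side, and an element of a uniform $(h/2)$-net approximating the graph. By [12], the logarithm of the number of records is $O(h^{-(d-1)/\alpha})$. Choose one set for each record that occurs. Two sets with the same record have graphs within $h$ of each other, which gives (4). ∎

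### 2.2. The inversion step

Let $\varphi\in H^\nu$. By (2), $|\langle v,\varphi\rangle|\le A\|\varphi\|_{(\nu)}\|Kv\|_{\mathbb H}$. So there is a unique $U\varphi$ in the closure of the range of $K$ such that $\langle Kv,U\varphi\rangle_{\mathbb H}=\langle v,\varphi\rangle$ for all $v$. The map $U$ is linear, and the data provide

$$Z(\varphi):=Y(U\varphi)=\langle f,\varphi\rangle+\varepsilon\xi(U\varphi),\qquad \|U\varphi\|_{\mathbb H}\le A\|\varphi\|_{(\nu)}.\tag{5}$$

### 2.3. The scales of the problem

The rate associated with the edge will be

$$r_\varepsilon=\begin{cases}\varepsilon^{2\alpha/((1+2\nu)\alpha+d-1)},&\nu<1/2,\\[2pt] \big(\varepsilon^2/\log(1/\varepsilon)\big)^{\alpha/(2\alpha+d-1)},&\nu=1/2,\\[2pt] \varepsilon^{2\alpha/(2\alpha+2\nu+d-2)},&\nu>1/2.\end{cases}\tag{6}$$

Let $w=1/\lceil r_\varepsilon^{-1/\alpha}\rceil$ and put

$$h=w^\alpha\asymp r_\varepsilon,\qquad \rho=h/w,\qquad N=w^{1-d},\qquad \ell=\varepsilon^{2/(2s+2\nu+d)}.$$

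Here $w$ is the cell size and $h$ is the precision sought for the edge. The number of cells along an edge is $O(N)$, and $\ell$ is the resolution for the smooth part. Finally, define the weight

$$\mu=\begin{cases}h^{-2\nu},&\nu<1/2,\\ 1/(h\log(1/w)),&\nu=1/2,\\ w^{1-2\nu}/h,&\nu>1/2.\end{cases}$$

In all three cases,

$$\mu\,\varepsilon^2N\asymp h,\qquad \varepsilon^2\lesssim h\le w,\qquad \log(1/w)\asymp\log(1/\varepsilon).\tag{7}$$

We also fix an integer $m>\max(s,\alpha)$.

## 3. Needlet construction

### 3.1. Littlewood–Paley decomposition and discretization

We use the periodic version of the construction in [14]. Let $\vartheta$ be nonincreasing on $[0,\infty)$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$, with $\sqrt\vartheta$ and $\sqrt{1-\vartheta}$ smooth. Define $b_j\ge0$ by

$$b_0^2(k)=\vartheta(|k|),\qquad b_j^2(k)=\vartheta(2^{-j}|k|)-\vartheta(2^{1-j}|k|),\quad j\ge1.$$

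For $\eta\in\mathscr X_j=2^{-j-1}\mathbb Z^d/\mathbb Z^d$, set

$$\psi_{j\eta}(x)=2^{-(j+1)d/2}\sum_kb_j(k)e^{2\pi ik\cdot(x-\eta)}.$$

The grid $\mathscr X_j$ integrates exactly the frequencies with $|k|_\infty<2^{j+1}$. Therefore

$$\Lambda_Jv:=\sum_{j\le J}\sum_{\eta\in\mathscr X_j}\langle v,\psi_{j\eta}\rangle\psi_{j\eta}$$

is the Fourier multiplier with symbol $\vartheta(2^{-J}|k|)$.

### 3.2. Localization properties

By Poisson summation, for $j\ge1$ the needlet $\psi_{j\eta}$ is the periodization of $2^{jd/2}\Psi(2^j(x-\eta))$. Here $\Psi$ is a fixed Schwartz function whose moments all vanish. The frequency support and the decay of $\Psi$ give

$$\|\psi_{j\eta}\|_{(\nu)}\le2^{j\nu},\qquad \Big\|\sum_\eta c_\eta\psi_{j\eta}\Big\|_p^p\lesssim2^{-jd}\sum_\eta|2^{jd/2}c_\eta|^p.\tag{8}$$

Let $f\in\mathcal F$ and $\beta_{j\eta}=\langle f,\psi_{j\eta}\rangle$. On the open ball of center $\eta$ and radius $\operatorname{dist}(\eta,\Gamma)$, the image $f$ coincides with $u$ or with $u+a$. Apply the vanishing moments to this $C^s$ function, and the decay of $\Psi$ to its difference with $f$. For $j\ge1$ and every $k>0$, we get

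$$2^{jd/2}|\beta_{j\eta}|\le C_k\big(2^{-js}+(1+2^j\operatorname{dist}(\eta,\Gamma))^{-k}\big).\tag{9}$$

The operators $\Lambda_J$ are uniformly bounded on $\mathbb L_p$ and preserve the frequencies $|k|\le2^{J-1}$. Jackson's inequality (see [17]) therefore gives

$$\|v-\Lambda_Jv\|_p\lesssim\sup_{|z|\le2^{-J}}\|\Delta_z^mv\|_p,\tag{10}$$

where $\Delta_z^m$ is the difference of order $m$ and step $z$.

### 3.3. Test functions along an edge

Fix a smooth even function $\zeta:\mathbb R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Fix also a finite $(1/100)$-net $\mathcal U$ of the unit sphere. For $e\in\mathcal U$, write $X\in\mathbb R^d$ as $y+te$ with $y\perp e$, and set

$$\omega_{e,H,k}(X)=\zeta(|y|)\,\zeta(t/H-k),\qquad H\in\{4,36\},\quad k\in\{-3,0,3\}.$$

Let $\omega_*\ge0$ be a smooth function supported in the unit ball, whose translates by $d^{-1}\mathbb Z^d$ sum to $1$.

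Let $\mathcal W$ be the span of the products of these cutoffs with the polynomials of degree at most $2m(m+1)$. This space has finite dimension and does not depend on $\varepsilon$. For $q$ in the grid $\mathcal G=(w/d)\mathbb Z^d/\mathbb Z^d$ and $\varphi\in\mathcal W$, write $\varphi_q(x)=\varphi((x-q)/w)$.

For $\nu=1/2$ we also need the logarithmic cutoff familiar from capacity theory:

$$\chi_\Gamma(x)=\frac1I\sum_{i=1}^I\zeta\Big(\frac{2^i\operatorname{dist}(x,\Gamma)}w\Big),\qquad I=\Big\lfloor\log_2\frac1{2\theta}\Big\rfloor,\qquad\theta=\rho^{1/(2d+4m)}.\tag{11}$$

Note that $I\asymp\log(1/w)$ and that $\chi_\Gamma=1$ on $\Gamma^{2\theta w}$.

For a pair $\tilde B_1,\tilde B_2\in\mathcal N_h$, let $V$ be the span of the functions $\chi\varphi_q$, where $\varphi\in\mathcal W$, $q\in\mathcal G\cap(\tilde\Gamma_1\cup\tilde\Gamma_2)^{3w}$ and

$$\chi\in\begin{cases}\{1,\mathbf 1_{\tilde B_1},\mathbf 1_{\tilde B_2}\},&\nu<1/2,\\ \{1,\chi_{\tilde\Gamma_1},\chi_{\tilde\Gamma_2}\},&\nu=1/2,\\ \{1\},&\nu>1/2.\end{cases}$$

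Each $V$ is contained in $H^\nu$. In the first case, this holds because its elements are bounded and of bounded variation. By Lemma 1, the family $\mathcal V$ of these spaces satisfies

$$\dim V\lesssim N,\qquad \log\#\mathcal V\lesssim N.\tag{12}$$

For a linear functional $S$, put

$$T(S)=\max_{V\in\mathcal V}\ \sup\{|S(\varphi)|:\varphi\in V,\ \|\varphi\|_{(\nu)}\le1\}.$$

A function $g$ is identified with the functional $\langle g,\cdot\rangle$.

## 4. Needlet algorithm: Thresholding, then fitting the edge

Let $j_0$ be the least integer with $2^{-j_0}\le\ell$. Let $J$ be the least integer with $J\ge j_0$ and $m2^{-J}\le w$. Put $\hat\beta_{j\eta}=Z(\psi_{j\eta})$ and

$$\lambda_j=0\quad(j\le j_0),\qquad \lambda_j=\kappa\,2^{j\nu}\varepsilon\sqrt{\log(1/\varepsilon)}\quad(j_0<j\le J).$$

The first step computes the thresholding estimator

$$\tilde f=\sum_{j\le J}\sum_{\eta\in\mathscr X_j}\hat\beta_{j\eta}\mathbf 1\{|\hat\beta_{j\eta}|\ge\lambda_j\}\psi_{j\eta}.$$

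The second step selects an image that agrees with $\tilde f$ and with the measurements along edges. Set

$$\mathcal C(g)=\|\Lambda_Jg-\tilde f\|_p^p+\mu\,T(Z-g)^2,$$

and take $\hat f\in\mathcal F$ such that

$$\mathcal C(\hat f)\le\inf_{g\in\mathcal F}\mathcal C(g)+h.\tag{13}$$

The criterion is continuous on $\mathbb L_2$. A measurable choice is thus obtained by taking the first suitable element of a fixed dense sequence in $\mathcal F$.

### 4.1. Performances of the procedure

**Theorem 1.** *Let $d\ge2$, $\nu>0$, $\alpha>1$, $s\ge\alpha-1$ and $2\le p<\infty$. Assume (2) and take $\kappa\ge4A\sqrt{d+1}$. Then, for small $\varepsilon$,*

$$\sup_{f\in\mathcal F}\mathbb E\|\hat f-f\|_p^p\le C\big(r_\varepsilon+\varepsilon^{2sp/(2s+2\nu+d)}\big),$$

*where $r_\varepsilon$ is given by (6).*

The next theorem shows that this order cannot be improved.

**Theorem 2.** *Under the same assumptions, if $L\ge L_0(d,s,\alpha)$, then for small $\varepsilon$,*

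$$\inf_{f^*}\sup_{f\in\mathcal F}\mathbb E\|f^*-f\|_p^p\ge c\big(r_\varepsilon+\varepsilon^{2sp/(2s+2\nu+d)}\big),$$

*where the infimum runs over all estimators.*

**Remarks.**

1. The second term is the usual rate for a smooth image. The first is the price of the edge, and it dominates in all the examples below.

2. For $\nu>1/2$, the procedure uses no elongated test function. Measurements at scale $w$ suffice to reach the precision $h=w^\alpha$.

3. The jump $a$ may vanish or change sign along the edge. The edge itself need not be identifiable.

4. The condition $s\ge\alpha-1$ covers the standard case $s=\alpha$. We make no claim for $s<\alpha-1$ or for $p<2$.

5. The estimator uses $s$, $\alpha$ and $L$, and (13) is a nonconvex problem. The theorems identify the statistical rate but do not provide an adaptive or fast algorithm.

### 4.2. Condition (2) and examples

For functions supported in $\Omega$, the Sobolev norms of $\mathbb T$ and of $\mathbb R^d$ are equivalent. In the examples we take $s=\alpha=p=2$.

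#### 4.2.1. Tomography

By Natterer [15, Theorem II.5.1], condition (2) holds with $\nu=1/2$ for the X-ray transform and with $\nu=(d-1)/2$ for the Radon transform. The minimax mean squared errors are as follows.

| Operator | Exact order |
|---|---|
| Radon transform, $d=2$ | $\varepsilon^{4/5}(\log(1/\varepsilon))^{-2/5}$ |
| X-ray transform, $d=3$ | $\varepsilon^{2/3}(\log(1/\varepsilon))^{-1/3}$ |
| Radon transform, $d=3$ | $\varepsilon^{4/7}$ |

In the first line, the lower bound is due to Candès and Donoho [2].

#### 4.2.2. Deconvolution

Convolution with a kernel whose Fourier transform has modulus $\asymp(1+|\cdot|)^{-\nu}$ satisfies (2). In the plane, the minimax mean squared error is of order $\varepsilon^{4/(3+4\nu)}$ for $\nu<1/2$ and $\varepsilon^{2/(2+\nu)}$ for $\nu>1/2$. For $\nu=2$ the optimal exponent is $1/2$, while the curvelet exponent is $4/11$.

## 5. Proof of Theorems 1 and 2

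The upper bound rests on one stochastic and one deterministic statement.

**Proposition 1.** *For every $f\in\mathcal F$ there is an event $\mathcal A$ with $\mathbb P(\mathcal A^c)\lesssim h$ such that*

$$\mathbb E\big[\|\tilde f-\Lambda_Jf\|_p^p\mathbf 1_{\mathcal A}\big]\lesssim h+\ell^{sp},\qquad \mu\,\mathbb E\,T(Z-f)^2\lesssim h.$$

**Proposition 2.** *For all $f_1,f_2\in\mathcal F$, the difference $D=f_1-f_2$ satisfies*

$$\|D\|_p^p\lesssim\|\Lambda_JD\|_p^p+\mu\,T(D)^2+h+\ell^{sp}.$$

### 5.1. Proof of Theorem 1

Apply Proposition 2 to $\hat f-f$. The triangle inequality and (13) give

$$\|\hat f-f\|_p^p\lesssim\mathcal C(\hat f)+\mathcal C(f)+h+\ell^{sp}\lesssim\mathcal C(f)+h+\ell^{sp}.$$

On $\mathcal A$ we take expectations and use Proposition 1. Since $\mathcal F$ is uniformly bounded, $\mathcal A^c$ contributes $O(h)$. ∎

### 5.2. Proof of Proposition 1

By (5), $T(Z-f)^2\le A^2\varepsilon^2\max_VQ_V$, where $Q_V$ is the squared norm of the projection of $\xi$ on $U(V)$. It is a chi-square variable with at most $\dim V$ degrees of freedom. By Jensen's inequality and (12),

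$$\mathbb E\max_VQ_V\le4\log\sum_V\mathbb Ee^{Q_V/4}\lesssim N.$$

The second assertion now follows from (7).

For the first assertion, let $e_j$ be the contribution of level $j$ to $\tilde f-\Lambda_Jf$. By (5) and (8), $\hat\beta_{j\eta}-\beta_{j\eta}$ is centered Gaussian with standard deviation at most $A\varepsilon2^{j\nu}$. Hence

$$\sum_{j\le j_0}(\mathbb E\|e_j\|_p^p)^{1/p}\lesssim\varepsilon2^{j_0(\nu+d/2)}\asymp\ell^s.\tag{14}$$

This concludes the proof if $J=j_0$. Otherwise $2^J\asymp1/w$, and we define

$$\mathcal A=\{|\hat\beta_{j\eta}-\beta_{j\eta}|\le\lambda_j/2\ \text{ for all }j_0<j\le J,\ \eta\in\mathscr X_j\}.$$

The Gaussian tail bound and (7) give $\mathbb P(\mathcal A^c)\lesssim w^{-d}\varepsilon^{2d+2}\lesssim h$. On $\mathcal A$, the error in a thresholded coefficient is at most $\frac32\min(|\beta_{j\eta}|,\lambda_j)$.

Put $\nu_0=\min(\nu,1/2)$ and $\bar\lambda_j=2^{jd/2}\lambda_j$. From (7) and the definition of $\mu$,

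$$\varepsilon^2w^{-2\nu-d}\lesssim\rho^{1+2\nu_0}\log(1/\varepsilon).$$

In particular, $\bar\lambda_j\lesssim1$. Since $p\ge2$ and $2^{-j}\bar\lambda_j^2$ increases with $j$,

$$2^{-j}\bar\lambda_j^p\lesssim2^{-J}\bar\lambda_J^2\lesssim h\rho^{2\nu_0}\log^2(1/\varepsilon).$$

Let $R=\rho^{-\nu_0}$. By (3), at most $O(R2^{j(d-1)})$ points of $\mathscr X_j$ lie within $R2^{-j}$ of $\Gamma$. For these points we bound the error by $\frac32\lambda_j$, and for the others we use (9). On $\mathcal A$, inequality (8) gives

$$\|e_j\|_p^p\lesssim R2^{-j}\bar\lambda_j^p+2^{-jsp}+R^{-kp}\lesssim h\rho^{\nu_0}\log^2(1/\varepsilon)+2^{-jsp},$$

provided $k$ is a large enough constant. Now $J\lesssim\log(1/\varepsilon)$, and $\rho$ is at most a positive power of $\varepsilon$. Therefore $\sum_{j_0<j\le J}\|e_j\|_p\lesssim h^{1/p}+\ell^s$ on $\mathcal A$. Together with (14), this proves the claim. ∎

### 5.3. Proof of Proposition 2

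Write $f_i=u_i+a_i\mathbf 1_{B_i}$. Let $\tilde B_i\in\mathcal N_h$ be the representative of $B_i$, and let $V$ be the space attached to this pair. Put $\Gamma=\Gamma_1\cup\Gamma_2$ and $T=T(D)$.

Let $|z|\le2^{-J}$. If the segment $[x,x+mz]$ misses $\Gamma$, then $|\Delta_z^mD(x)|\lesssim2^{-Js}\le\ell^s$. Otherwise the whole segment lies in $\Gamma^w$. As $D$ is bounded and $p\ge2$, inequality (10) yields

$$\|D-\Lambda_JD\|_p^p\lesssim\ell^{sp}+\int_{\Gamma^w}D^2.$$

It therefore suffices to prove

$$\int_{\Gamma^w}D^2\lesssim h+\mu T^2.\tag{15}$$

Let $E=\mathcal G\cap\Gamma^{2w}$. Then $\#E\lesssim N$, and the balls of radius $w$ centered in $E$ cover $\Gamma^w$. By (4), every point of $E$ is among those used to define $V$.

We first treat $\nu\ge1/2$, working in one cell at a time.

#### 5.3.1. A polynomial model in each cell

Fix $q\in E$. By symmetry, we may assume that $\operatorname{dist}(q,\Gamma_1)\le2w$. Let $n_i$ be a unit normal to $\Gamma_i$ at a point nearest to $q$. We choose a direction $e\in\mathcal U$ and a height $H$ as follows.

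- If $\operatorname{dist}(q,\Gamma_2)>21w$, take $e$ within $1/100$ of $n_1$, and $H=4$.
- Otherwise, choose the signs so that $n_1\cdot n_2\ge0$. Take $e$ within $1/100$ of $(n_1+n_2)/|n_1+n_2|$, and $H=36$. Then $n_i\cdot e\ge2/3$ for $i=1,2$.

We use the rescaled variable $X=(x-q)/w=y+te$ on the cylinder

$$\mathsf C=\{|y|\le2,\ |t|\le5H\},$$

which contains the unit ball. In the first case, $\Gamma_2$ misses $\mathsf C$, and the tangent plane of $\Gamma_1$ is a graph of height at most $3$ over $\{|y|\le2\}$. In the second case, both tangent planes are graphs of height at most $(21+2)\cdot\frac32<35$.

The implicit function theorem applies in the direction $e$ with uniform bounds. Before rescaling, each relevant edge is locally a graph with bounded $C^\alpha$ norm. After rescaling, it is within $O(w^{\alpha-1})=O(\rho)$ of its Taylor polynomial and within $o(1)$ of its tangent plane. Likewise, the rescaled $u_i$ and $a_i$ are within $O(w^s)$ of their Taylor polynomials, and $w^s\le\rho$ because $s\ge\alpha-1$.

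Write $D_q(X)=D(q+wX)$. If a set lies below its graph, we write its indicator as one minus the indicator of the upper side. We obtain a uniformly bounded function

$$D_*=P_0+P_1\mathbf 1\{t>p_1(y)\}-P_2\mathbf 1\{t>p_2(y)\}\quad\text{with}\quad\int_{\mathsf C}|D_q-D_*|\lesssim\rho.\tag{16}$$

All five polynomials have degree at most $m$. They satisfy $|p_i|\le H$ for $|y|\le2$ and $\|P_i\|\lesssim1$, where $\|\cdot\|$ is the supremum norm on $\mathsf C$. In the first case we take $P_2=0$ and $p_2=p_1$.

#### 5.3.2. Local moments control the local error

Define

$$M_q=\sup\Big\{\Big|\int D_q\varphi\Big|:\varphi\in\mathcal W,\ \|\varphi\|_\infty\le1\Big\},\qquad M=M_q+\rho\lesssim1.$$

By (16), $|\int D_*\varphi|\lesssim M\|\varphi\|_\infty$ for every $\varphi\in\mathcal W$ supported in $\mathsf C$.

The function $P_0\,\omega_{e,H,-3}$ is supported below both graphs, where $D_*=P_0$. Testing against it, and using the equivalence of norms on polynomials of bounded degree, we get $\|P_0\|^2\lesssim M\|P_0\|$. The same argument above both graphs gives $\|P_0+P_1-P_2\|\lesssim M$. Consequently, uniformly on $\mathsf C$,

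$$D_*=P_1\sigma+O(M),\qquad \sigma=\mathbf 1\{t>p_1\}-\mathbf 1\{t>p_2\}.\tag{17}$$

With $\mathcal E=\int_{\mathsf C}P_1^2\sigma^2$, it follows that

$$\int_{\mathsf C}D_q^2\lesssim\mathcal E+M^2+\rho.\tag{18}$$

The main observation is that the signed energy between the two graphs,

$$G(y)=\int_{p_1(y)}^{p_2(y)}P_1(y,t)^2\,dt,$$

is a polynomial of degree at most $m(2m+1)$, and that $\mathcal E=\int_{|y|\le2}|G|$. If $G=0$, then $\mathcal E=0$ and the bounds on $\mathcal E$ below are trivial. Otherwise, the function

$$\varphi^*=P_1\,\frac{G}{\|G\|}\,\omega_{e,H,0}$$

belongs to $\mathcal W$ and satisfies $\|\varphi^*\|_\infty\le\|P_1\|$. Since $\omega_{e,H,0}=\zeta(|y|)$ between the graphs, equivalence of norms gives

$$\int P_1\sigma\varphi^*=\frac1{\|G\|}\int G(y)^2\zeta(|y|)\,dy\gtrsim\mathcal E.\tag{19}$$

By (17), the left side is $O(M\|P_1\|)$. We have proved

$$\mathcal E\lesssim M\|P_1\|.\tag{20}$$

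To sum over the cells, choose for each $q\in E$ a function $\varphi^{(q)}\in\mathcal W$ with $\|\varphi^{(q)}\|_\infty\le1$ and $\int D_q\varphi^{(q)}=M_q$. The function $\Phi=\sum_qM_q\varphi^{(q)}_q$ belongs to $V$, and $\langle D,\Phi\rangle=w^d\sum_qM_q^2$.

The supports have bounded overlap and $\mathcal W$ has finite dimension. Hence $\|\Phi\|_{(k)}^2\lesssim w^{d-2k}\sum_qM_q^2$ for $k=0$ and $k=\lceil\nu\rceil$. By interpolation, the same bound holds for $k=\nu$. The inequality $\langle D,\Phi\rangle\le T\|\Phi\|_{(\nu)}$ then gives

$$w^d\sum_{q\in E}M_q^2\lesssim w^{-2\nu}T^2.\tag{21}$$

#### 5.3.3. The case $\nu>1/2$

By (18) and (20),

$$\int_{\mathsf C}D_q^2\lesssim M_q+\rho\lesssim\rho+M_q^2/\rho.$$

Multiply by $w^d$, sum over $E$ and use (21). Since $Nw^d\rho=h$ and $w^{-2\nu}/\rho=\mu$, we obtain (15).

#### 5.3.4. The case $\nu=1/2$

Let $E_1=\mathcal G\cap\Gamma_1^{2w}$ and $\chi=\chi_{\tilde\Gamma_1}$. The cells near $\Gamma_2$ are handled in the same way with $\chi_{\tilde\Gamma_2}$. For $q\in E_1$, define $M_q'$ as $M_q$, with $\chi D$ in place of $D$. We claim that

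$$\int_{\mathsf C}D_q^2\lesssim\rho+\frac1\rho\Big(M_q'^2+\frac{M_q^2}I\Big).\tag{22}$$

Suppose first that $\|p_1-p_2\|\ge\theta$. The polynomials $p_i$ have bounded gradients on $\{|y|\le2\}$. So the part of $\mathsf C$ between their graphs contains a ball of radius $c\theta$. Rescaling this ball gives

$$\mathcal E\gtrsim\theta^{d+2m}\|P_1\|^2=\rho^{1/2}\|P_1\|^2.$$

Combined with (20), this yields $\mathcal E\lesssim\rho^{-1/2}M^2$.

Suppose next that $\|p_1-p_2\|<\theta$. By (4), the region between the graphs lies within $\theta+O(\rho)\le2\theta$ of the rescaled edge $\tilde\Gamma_1$. Hence $\chi(q+wX)=1$ there. Moreover, (3) and (11) give $\int_{\mathsf C}\chi(q+wX)\,dX\lesssim1/I$. Using (16) and (17), we find

$$\int D_q(X)\chi(q+wX)\varphi^*(X)\,dX=\int P_1\sigma\varphi^*+O(M/I+\rho).$$

By (19), $\mathcal E\lesssim M_q'+M/I+\rho$.

In both situations, (18) gives

$$\int_{\mathsf C}D_q^2\lesssim\rho+M_q'+M_q/I+\rho^{-1/2}M_q^2.$$

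Now (22) follows from $x\le\rho+x^2/\rho$ and $\rho^{1/2}\lesssim1/I$.

It remains to sum the $M_q'$. Form $\Phi=\sum_{q\in E_1}M_q'\varphi_q^{(q)}$ from the maximizers as before, and put $\Sigma=\sum_{q\in E_1}M_q'^2$. Then $\chi\Phi\in V$ and $\langle D,\chi\Phi\rangle=w^d\Sigma$.

Write $\chi\Phi=I^{-1}\sum_{i=1}^Iv_i$ according to (11). Each $v_i$ is supported within $2^{1-i}w$ of $\tilde\Gamma_1$, and its cutoff has Lipschitz constant $O(2^i/w)$. By (3),

$$\|v_i\|_{(0)}^2\lesssim2^{-i}w^d\Sigma,\qquad \|v_i\|_{(1)}^2\lesssim2^iw^{d-2}\Sigma.$$

For $i\le k$, therefore,

$$|\langle v_i,v_k\rangle_{H^{1/2}}|\le\|v_i\|_{(1)}\|v_k\|_{(0)}\lesssim2^{-(k-i)/2}w^{d-1}\Sigma.$$

Summing over $i$ and $k$ gives $\|\chi\Phi\|_{(1/2)}^2\lesssim w^{d-1}\Sigma/I$. This almost orthogonality is the source of the logarithmic gain. From $\langle D,\chi\Phi\rangle\le T\|\chi\Phi\|_{(1/2)}$ we conclude that

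$$w^d\sum_{q\in E_1}M_q'^2\lesssim\frac{T^2}{Iw}.\tag{23}$$

Multiply (22) by $w^d$, sum over the cells, and use (21) and (23). The result is $O(h+T^2/(Ih))$, which is (15).

#### 5.3.5. The case $\nu<1/2$

Here discontinuous test functions are available. Let $\omega=\sum_{q\in E}(\omega_*)_q$. Then $0\le\omega\le1$, $\omega=1$ on $\Gamma^w$, and the support of $\omega$ has volume $O(w)$.

Let $P_{0q},P_{1q},P_{2q}$ be the Taylor polynomials of $u_1-u_2$, $a_1$, $a_2$ at $q$, and set

$$\Phi=\sum_{q\in E}(\omega_*)_q\big(P_{0q}+P_{1q}\mathbf 1_{\tilde B_1}-P_{2q}\mathbf 1_{\tilde B_2}\big)\in V.$$

This function is uniformly bounded, and (4) gives $\|\Phi-\omega D\|_1\lesssim w^{1+s}+h\lesssim h$. With $S=h+\int\omega D^2$, we deduce

$$S\le\langle D,\Phi\rangle+O(h),\qquad \|\Phi\|_2^2\lesssim S\lesssim1.$$

We can write $\Phi=v_0+v_1\mathbf 1_{\tilde B_1}-v_2\mathbf 1_{\tilde B_2}$, where the $v_i$ are smooth and bounded, and $\|\nabla v_i\|_1\lesssim w^{-1}\cdot w=1$. By (3), $\|\Phi(\cdot+z)-\Phi\|_1\lesssim|z|$. Hence $\|\Phi(\cdot+z)-\Phi\|_2^2\lesssim\min(S,|z|)$.

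The description of $H^\nu$ by differences now gives

$$\|\Phi\|_{(\nu)}^2\lesssim S+\int_{|z|\le1}\frac{\min(S,|z|)}{|z|^{d+2\nu}}\,dz\lesssim S^{1-2\nu}\le h^{-2\nu}S.$$

Thus $S\lesssim h+Th^{-\nu}S^{1/2}$, and so $S\lesssim h+h^{-2\nu}T^2$. This proves (15) and completes the proof of Proposition 2. ∎

### 5.4. Proof of Theorem 2

We use the following form of Assouad's lemma (see [18, Chapter 2]). Suppose that $\mathcal F$ contains all the functions $f_0+\sum_k\tau_kv_k$ with $\tau_k\in\{0,1\}$. Suppose also that the $v_k$ have disjoint supports and that $\|Kv_k\|_{\mathbb H}\lesssim\varepsilon$. Neighboring hypotheses then have bounded Kullback divergence, and

$$\inf_{f^*}\sup_{f\in\mathcal F}\mathbb E\|f^*-f\|_p^p\gtrsim\sum_k\|v_k\|_p^p.\tag{24}$$

Let $n=\lceil\nu\rceil$.

*The smooth term.* Let $g$ be the $n$th power of the Laplacian applied to a nonzero smooth compactly supported function. Take $f_0=0$ and $v_k=c\,\ell^sg((\cdot-x_k)/\ell)$, with $\asymp\ell^{-d}$ disjoint supports in $\Omega$. For small $c$, all the resulting sums belong to $\mathcal F$.

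Interpolation between $\mathbb L_2$ and $H^{-2n}$ gives $\|v_k\|_{(-\nu)}\lesssim\ell^{s+\nu+d/2}=\varepsilon$. By (2) and (24), the risk is at least of order $\ell^{sp}$.

*The edge term.* Write $x=(y,t)$ with $t=x_d$. Let $g_0\ge0$ be smooth, nonzero and supported in $(0,1)^{d-1}$. Let $\mathsf S_b$ denote translation by $b$ in the variable $y_1$, and put

$$g=\prod_{i=0}^{n-1}(1-\mathsf S_{2^i})\,g_0.$$

This is a sum of $2^n$ disjoint translates of $g_0$ with Prouhet–Thue–Morse signs. Define

$$\gamma_\tau(y)=c\,h\sum_k(1-2\tau_k)\,g\Big(\frac{y-y_k}w\Big),$$

with $\asymp N$ disjoint supports in $\{|y|\le1/16\}$. Since $h=w^\alpha$, we have $\|\gamma_\tau\|_{C^\alpha}\le1$ for small $c$.

Let $B_\tau=\{\sin(2\pi(t-\gamma_\tau(y)))>0\}$. Let $a$ be a fixed smooth function supported in $\Omega$ and equal to $1$ on $\{|x|\le1/8\}$. For $L\ge L_0$, all the images $a\mathbf 1_{B_\tau}$ belong to $\mathcal F$.

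Changing $\tau_k$ from $0$ to $1$ adds to the image a translate $v_k$ of

$$v=\prod_{i=0}^{n-1}(1-\mathsf S_{2^iw})\,\sigma_0,\qquad \sigma_0(y,t)=\mathbf 1\{|t|<c\,h\,g_0(y/w)\}.$$

The $v_k$ have disjoint supports, and $\|v\|_p^p\asymp hw^{d-1}$. For a frequency $k\in\mathbb Z^d$, the product structure gives $|\hat v(k)|\lesssim\min(1,w|k|)^n|\hat\sigma_0(k)|$. Since $n\ge\nu$,

$$(1+|k|^2)^{-\nu}|\hat v(k)|^2\lesssim(w^{-1}+|k_d|)^{-2\nu}|\hat\sigma_0(k)|^2.$$

For each $y$, the function $\sigma_0(y,\cdot)$ is the indicator of an interval of length $O(h)$. Parseval's identity in $y$ therefore yields

$$\|v\|_{(-\nu)}^2\lesssim w^{d-1}\sum_{l\in\mathbb Z}\frac{\min(h,|l|^{-1})^2}{(w^{-1}+|l|)^{2\nu}}\lesssim w^{d-1}\times\begin{cases}h^{1+2\nu},&\nu<1/2,\\ h^2\log(1/w),&\nu=1/2,\\ h^2w^{2\nu-1},&\nu>1/2.\end{cases}$$

In each case the right side equals $h/(\mu N)$, which is of order $\varepsilon^2$ by (7). By (2) and (24), the risk is at least of order $Nhw^{d-1}=h\asymp r_\varepsilon$. The two lower bounds together prove the theorem. ∎
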